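\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Trust, Conflict and the Nonexistence of\\ Internally Renegotiation-Proof Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of payoffs in a repeated game is internally renegotiation-proof if it equals the Pareto frontier of the payoffs that it can support. We show that such a set need not exist. There is an open set of $3\times3$ games that have none for any discount factor of at least one half. This holds with pure or mixed actions, and with or without public randomization. These games have no approximate solution either, and their finite-horizon solutions do not converge. In any game whose equilibria are sufficiently in conflict, one new action for each player is enough to rule out existence. Deciding existence is coNP-hard.
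\end{abstract}

\section{Introduction}

We answer in the negative the question of whether every finite two-player game, repeated with discounting, has an internally renegotiation-proof set. The concept is due to \citet{Ray94}. Suppose that the players expect to agree tomorrow on some payoff in a set $W$. Using these payoffs as rewards and punishments, they can enforce various agreements today, and they discard those that are Pareto dominated. The set $W$ is internally renegotiation-proof (IRP) if the agreements that remain today are again $W$.

The concept has two justifications. The first is backward induction. With a finite horizon, one defines renegotiation-proofness by applying the step just described at each date, starting from the last. With an infinite horizon all dates look alike, so a fixed point of that step is the natural counterpart. The second justification concerns norms. Partners who accept a list of continuation agreements have no reason to reject an undominated agreement that this same list enforces. An IRP set is a list to which nothing has to be added and from which nothing has to be removed.

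Existence does not follow from the usual arguments. Taking a Pareto frontier is not monotone, and the set of enforceable actions does not vary continuously with $W$. On the other hand, there is no shortage of candidates. Repeating a stage equilibrium is always weakly renegotiation-proof, and generic games have efficient weakly renegotiation-proof payoffs when players are patient and mixtures are observed \citep{EM89}.

We show that all candidates can fail, for every large discount factor and robustly. Our example combines a battle of the sexes with a joint venture in which one partner has a small temptation to cheat. The conflict between the two pure equilibria forces an IRP set to offer that partner a range of payoffs. Any such range can be used to enforce the venture. The players then keep improving their agreements until the venture itself is the partner's worst outcome, at which point nothing deters him.

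The failure is not a matter of closure or of tie-breaking. One round of renegotiation moves every set by at least a fixed fraction of one period's payoff (Theorem \ref{thm:main}). Nor is it special to the example. We give a system of inequalities on the stage game whose infeasibility rules out IRP sets (Proposition \ref{prop:test}), and we use it to construct counterexamples from a large class of games (Theorem \ref{thm:general}).

\paragraph{Relationship to the literature}
\citet{FM89} and \citet{BR89} introduced the requirement that no continuation payoff of an equilibrium Pareto dominate another. This weak requirement can always be met. Farrell and Maskin's strong requirement, that no continuation payoff be dominated by any weakly renegotiation-proof equilibrium, is known to be unattainable in some games. It compares a norm with rival norms that are enforced by different threats. Internal renegotiation-proofness makes no such comparison, so those examples do not decide its existence. For instance, a game with a unique stage equilibrium always has an IRP set, however inefficient that equilibrium is.

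The closest work is \citet{Ray94}. He proves that limits of IRP sets, as discounting vanishes, are singletons or lie on the Pareto frontier of the feasible set. This describes IRP sets when they exist. To our knowledge, neither a general existence theorem nor a counterexample has been available. Related notions of consistency are studied by \citet{vD89}, \citet{Asheim91} and \citet{BM93}, and the finite-horizon recursion by \citet{BR89} and \citet{BK93}. With transfers, positive existence results for other notions of renegotiation are given by \citet{BE00} and \citet{MW13}.

Our proof borrows several ideas. The one-period operator is that of \citet{APS90}. The conditions on the action that punishes a player, (\ref{T1}) below, are the necessary conditions of \citet{FM89}. Bounding a self-generating set in one linear direction follows \citet{FL94}. The observation that a sufficiently spread-out set must expand toward efficient actions underlies the limit theorems of \citet{BK93} and \citet{Ray94}. The new step is to choose a direction in which this expansion destroys the punishment that made it possible.

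\paragraph{Structure}
Section \ref{sec:model} sets up the model, and Section \ref{sec:def} defines IRP sets. Section \ref{sec:props} derives three properties of these sets and a test for their existence. Section \ref{sec:main} contains the main result. Section \ref{sec:general} treats general stage games and complexity, and Section \ref{sec:stable} treats stable standards of behavior. Section \ref{sec:disc} concludes. The main text gives sketches, and Appendix \ref{app} gives complete proofs.

\section{Model}\label{sec:model}

\paragraph{Players and actions}
Two players repeat a finite game with action sets $A_1,A_2$ and payoff function $u=(u_1,u_2)$, which we extend to mixed profiles $\alpha=(\alpha_1,\alpha_2)$. They share a discount factor $\delta\in(0,1)$, and payoffs are discounted averages. Let $F=\co u(A_1\times A_2)$ be the feasible set, and let $\varepsilon=(1-\delta)/\delta$. Player $i$'s best-reply payoff and \emph{temptation} at $\alpha$ are
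\[
c_i(\alpha)=\max_{a_i\in A_i}u_i(a_i,\alpha_{-i}),\qquad d_i(\alpha)=c_i(\alpha)-u_i(\alpha).
\]
Inequalities between vectors are coordinatewise. We use the maximum norm on $\mathbb R^2$ and write $\rho$ for the associated Hausdorff distance.

\paragraph{Payoff matrix}
Our leading example is the game $\Gamma$ in Table \ref{tab}. Player 1 chooses the row and receives the first entry.

\begin{table}[h]
\centering
\caption{The Game $\Gamma$}\label{tab}
\medskip
\begin{tabular}{c|ccc}
 & $T$ & $L$ & $R$\\ \hline
$T$ & $5,\ 5$ & $-10,\ 0$ & $-10,\ 0$\\
$L$ & $6,\ -10$ & $4,\ 1$ & $0,\ 0$\\
$R$ & $6,\ -10$ & $0,\ 0$ & $1,\ 4$
\end{tabular}
\end{table}

\paragraph{Interpretation of the example}
Two firms can trade under one of two routine arrangements, $L$ and $R$, and they disagree about which is better. They can also undertake a venture $T$ that requires trust. A firm that commits to the venture alone suffers a large loss. Firm 1 gains a little by defecting from the venture, while firm 2 has no wish to defect. The profiles $(L,L)$ and $(R,R)$ are strict Nash equilibria.

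\paragraph{Supported payoffs}
For a nonempty compact set $W\subset\mathbb R^2$, let $m_i(W)=\min_{w\in W}w_i$. A profile $\alpha$ and a continuation payoff $w$ \emph{support} the payoff $(1-\delta)u(\alpha)+\delta w$ on $W$ if
\begin{equation}\label{IC}
w_i\ \ge\ m_i(W)+\varepsilon\, d_i(\alpha)\qquad(i=1,2).
\end{equation}
This says that a deviation is unprofitable when it is followed by the deviator's worst payoff in $W$. Let $B_-(W)$ be the set of payoffs supported by a pure profile and some $w\in W$. Let $B_+(W)$ be the set of payoffs supported by a mixed profile and some $w\in\co W$.

\section{Definition of Internal Renegotiation-Proofness}\label{sec:def}

Authors differ on mixing, on public randomization and on the meaning of Pareto dominance. We treat all the usual choices together.

\begin{defn}
A \emph{convention} consists of:
\begin{enumerate}
\item a map $\Psi$ that assigns to each nonempty compact $W$ a compact set with $B_-(W)\subseteq\Psi(W)\subseteq B_+(W)$;
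\item a choice of $\Phi=\Psi$ or $\Phi=\co\Psi$;
\item a choice of frontier $P(X)$, which is either the set of Pareto-efficient points of $X$ or the set of its weakly Pareto-efficient points.
\end{enumerate}
The convention is \emph{mixed} if $\Psi(W)$ contains $(1-\delta)u(\alpha)+\delta w$ for every mixed Nash equilibrium $\alpha$ and every $w\in W$.
\end{defn}

Pure strategies give $\Psi=B_-$. Observable mixtures give an operator between $B_-$ and $B_+$. So do unobservable mixtures, because the expected continuation payoff then lies in $\co W$ and satisfies (\ref{IC}). Public randomization corresponds to $\Phi=\co\Psi$.

Let $N$ be the set of Nash equilibrium payoffs of the stage game if the convention is mixed, and the set of pure equilibrium payoffs otherwise. In every game that we consider, $N$ is nonempty. The \emph{renegotiation operator} is
\[
\mathcal R(W)=\cl P(\Phi(W)).
\]

\begin{defn}
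A nonempty compact set $W$ is \emph{internally renegotiation-proof} if $\mathcal R(W)=W$.
\end{defn}

Every compact solution of $W=P(\Phi(W))$ satisfies this definition, so taking the closure can only make existence easier. Every IRP set lies in $F$. Indeed, for each linear function $\ell$ we have $\max_W\ell\le(1-\delta)\max_F\ell+\delta\max_W\ell$, and hence $\max_W\ell\le\max_F\ell$.

\section{Settled Sets and Three Key Properties}\label{sec:props}

We use only three consequences of the definition, and we need them only approximately. The \emph{corner} of a compact set $W$ is
\[
z(W)=\Big(\min_{w\in W}w_1,\ \max_{w\in W}w_2\Big).
\]

\begin{defn}\label{def:settled}
Let $\kappa\ge0$ and $\eta=\kappa(1-\delta)$. A nonempty compact set $W\subseteq F$ is \emph{$\kappa$-settled} if it has the following properties.
\begin{enumerate}
\item[(P1)] \emph{Enforceable corner.} Some point of $B_+(W)$ is within distance $\eta$ of $z(W)$.
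\item[(P2)] \emph{Closure under agreements.} Let $a$ be a pure profile, and let $w\in W$ satisfy (\ref{IC}) for $a$, strictly for each $i$ with $d_i(a)>0$. Then some $w'\in W$ satisfies $w'\ge(1-\delta)u(a)+\delta w-(\eta,\eta)$.
\item[(P3)] \emph{Closure under stage equilibria.} For all $e\in N$ and $w\in W$, some $w'\in W$ satisfies $w'\ge(1-\delta)e+\delta w-(\eta,\eta)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:settled}
If $W\subseteq F$ and $\rho(W,\mathcal R(W))\le\kappa(1-\delta)$, then $W$ is $\kappa$-settled. In particular, every IRP set is $0$-settled.
\end{lem}

\paragraph{Lures}
Let $\lambda>0$ and $\varphi(w)=w_1+\lambda w_2$. A pure profile $b$ is a \emph{lure with weight $\lambda$} if it is the unique pure profile maximizing $u_2$, it is the unique pure profile maximizing $\varphi\circ u$, and
\[
g:=d_1(b)>0.
\]
Thus $b$ is player 2's favorite profile, $d_2(b)=0$, and only player 1 is tempted to deviate. In $\Gamma$, the profile $(T,T)$ is a lure with $\lambda=1/10$ and $g=1$.

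\paragraph{A test on the stage game}
Fix a lure $b$, a nonempty finite set $E\subseteq N$ and a number $\bar\varepsilon>0$. The \emph{test system} has as unknowns a mixed profile $\alpha$ and a point $z\in\mathbb R^2$:
\begin{align}
&c_1(\alpha)\le z_1\quad\text{and}\quad u_2(\alpha)\ge z_2,\tag{T1}\label{T1}\\
&\varphi(z)\le\varphi(u(b)),\tag{T2}\label{T2}\\
&\varphi(u(\alpha))\ge\varphi(z)-g,\tag{T3}\label{T3}\\
&z_2\ge e_2\quad\text{and}\quad\varphi(z)\ge\varphi(e)-\bar\varepsilon g\qquad\text{for all }e\in E.\tag{T4}\label{T4}
\end{align}
Conditions (\ref{T1}) and (\ref{T3}) together bound player 1's temptation:
\begin{equation}\label{tempt}
d_1(\alpha)\ \le\ z_1-u_1(\alpha)\ \le\ g+\lambda\,\big(u_2(\alpha)-z_2\big).
\end{equation}

\begin{prop}\label{prop:test}
Suppose that the test system has no solution. Then there is $\kappa>0$ such that no $\kappa$-settled set exists for any $\delta$ with $\varepsilon\le\bar\varepsilon$. If the points of $E$ are payoffs of strict Nash equilibria, one $\kappa$ works for all games in a neighborhood of the given game.
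\end{prop}

\begin{proof}[Sketch of proof; see Appendix \ref{app:test}]
Consider $\kappa=0$. Let $z$ be the corner of a settled set $W$, and let $\alpha$ be a profile that supports it. Then (\ref{T1}) and (\ref{T2}) hold. The main step is to show that $W$ is thin in the direction $\varphi$:
\[
\max_W\varphi\le\varphi(z)+\varepsilon g.
\]
Otherwise the maximizer of $\varphi$ in $W$ rewards player 1 enough to enforce $b$. Closure under agreements then forces $u(b)\in W$. As $b$ is player 2's favorite, it must be the profile that supports the corner, and (\ref{T1}) would require $g\le0$.

Thinness limits the reward that can follow $\alpha$, which gives (\ref{T3}). Together with (P3), it also gives (\ref{T4}). All errors are of order $\kappa$, uniformly in $\delta$, so compactness extends the argument to small $\kappa>0$.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
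There are $\kappa>0$ and an open neighborhood $\mathcal U$ of $\Gamma$ in the space of $3\times3$ games with the following property. For every game in $\mathcal U$, every $\delta\in[1/2,1)$ and every convention,
\[
\rho\big(W,\mathcal R(W)\big)>\kappa(1-\delta)\qquad\text{for all nonempty compact }W\subseteq F.
\]
In particular, no internally renegotiation-proof set exists.
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:main}]
We show that the test system is infeasible. Player 2 must receive at least $4$ at the corner, because she receives $4$ at $(R,R)$. There are two ways to give her that much.

The first relies on the venture. To hold down player 1's best-reply payoff, player 2 must stay out of it with substantial probability. This makes $T$ very costly for player 1, and (\ref{tempt}) then prevents him from playing it often enough. The second way is to play $(R,R)$. This gives player 1 only $1$, whereas (\ref{T3}) and (\ref{T4}) keep his payoff close to the $4$ that he receives at $(L,L)$.
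\end{proof}

The order $1-\delta$ cannot be improved, because $\mathcal R$ moves a singleton in $F$ by at most $1-\delta$ times the diameter of $F$.

The theorem also rules out defining a solution as a limit of finite-horizon solutions. Suppose that play stops after $t$ periods with a fixed terminal payoff $f\in F$. Backward induction with renegotiation at each date yields $\mathcal R^t(\{f\})$. Since $\mathcal R$ maps subsets of $F$ to subsets of $F$, we obtain the following.

\begin{cor}\label{cor:finite}
For the games and discount factors of Theorem \ref{thm:main}, the sequence $\mathcal R^t(W_0)$ does not converge for any nonempty compact $W_0\subseteq F$.
\end{cor}

\begin{rem}
Nonexistence extends to any number of players. Add players who have a single action and the same payoff function as player 2. They change neither the incentive constraints nor the Pareto order on feasible payoffs.
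\end{rem}

\section{General Stage Games}\label{sec:general}

The battle of the sexes in $\Gamma$ can be replaced by many other games, and a high discount factor is not essential. In this section the convention is mixed.

\paragraph{Adding a venture}
Let $H$ be a finite two-player game with payoffs normalized to lie in $[0,1]$. Let $\bar e_i$ be player $i$'s highest Nash equilibrium payoff in $H$. For $\gamma\in(0,1]$, put $g=\gamma^2/8$ and $M=24/\gamma$. The game $H^\gamma$ gives each player one new action $T$, with payoffs
\[
u(T,T)=(2,2),\qquad u(a_1,T)=(2+g,\,-M),\qquad u(T,a_2)=(-M,\,0)
\]
for all actions $a_1,a_2$ of $H$. Row $T$ is strictly dominated, and column $T$ is strictly dominated once that row is removed. Hence $H^\gamma$ and $H$ have the same Nash equilibria.

\begin{thm}\label{thm:general}
Let $\delta\in[\gamma,1)$.
\begin{enumerate}
\item If $H^\gamma$ has an IRP set, then $H$ has a mixed profile $\beta$ with
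\[
d_1(\beta)\le\gamma\qquad\text{and}\qquad u(\beta)\ge\bar e-(\gamma,\gamma).
\]
\item If an equilibrium payoff $e$ of $H$ is strictly better for both players than every other equilibrium payoff, then $\{e\}$ is an IRP set of $H^\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; see Appendix \ref{app:general}]
The profile $(T,T)$ is a lure with a small weight. In any solution of the test system both players use $T$ rarely, and $\beta$ is their play conditional on not using it. For part 2, a singleton supports only stage equilibria.
\end{proof}

Letting $\gamma$ tend to zero and using compactness gives a simple sufficient condition.

\begin{cor}\label{cor:conflict}
Suppose that no profile of $H$ at which player 1 best-replies is weakly better for both players than all Nash equilibria. Then for all sufficiently small $\gamma$, the game $H^\gamma$ has no IRP set for any $\delta\in[\gamma,1)$.
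\end{cor}

The condition holds whenever no feasible payoff gives both players at least their best equilibrium payoffs, as in the battle of the sexes and in chicken.

\paragraph{On complexity}
The two parts of Theorem \ref{thm:general} tie existence to the whole set of stage equilibria. This makes existence hard to check.

\begin{cor}\label{cor:hard}
Fix $\delta\in(0,1)$ and a mixed convention. It is coNP-hard to decide whether a finite two-player game with rational payoffs has an IRP set.
\end{cor}

The proof is in Appendix \ref{app:hard}.

\section{Stationary Stable Standards}\label{sec:stable}

\citet{Asheim91} approaches renegotiation through stability in the sense of von Neumann and Morgenstern. Our argument also applies to the history-independent form of this idea. Consider the repeated game without public randomization, with pure or mixed actions and with either notion of Pareto dominance.

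\begin{defn}
A set $\Sigma$ of subgame-perfect equilibria is a \emph{stationary stable standard} if the following holds. An equilibrium belongs to $\Sigma$ if and only if none of its continuation payoffs, including its initial payoff, is Pareto dominated by the payoff of a member of $\Sigma$.
\end{defn}

\begin{cor}\label{cor:stable}
For the games and discount factors of Theorem \ref{thm:main}, no stationary stable standard exists.
\end{cor}

\begin{proof}[Sketch of proof; see Appendix \ref{app:stable}]
The closure of the set of payoffs of such a standard would be $0$-settled.
\end{proof}

\section{Conclusion and Discussion}\label{sec:disc}

Internal renegotiation-proofness asks only that players use the threats they already accept, and that they use them efficiently. We have shown that this is impossible on an open set of games, however patient the players are.

Both parts of the example are needed. Without the venture, the players can move along the segment between the two pure equilibria. Without the conflict, a payoff-dominant equilibrium provides a norm that has no rewards to offer, and the venture is never enforceable. With both, the disagreement over routine arrangements supplies the rewards that enforce the venture, and the venture in turn eliminates those arrangements.

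Our results concern norms that offer the same set of agreements after every history. They do not exclude norms that vary with the date or with past play, which Asheim's general definition allows. They also leave open which games have IRP sets: the test system is a necessary condition, and we do not claim that it is sufficient.

\appendix
\section{Formal Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:settled}}

Let $X=\Phi(W)$ and $\eta=\kappa(1-\delta)$. Among the points of $X$ with the largest second coordinate, let $x^-$ and $x^+$ have the smallest and the largest first coordinate. Both points belong to $\Psi(W)$. This is clear if $X=\Psi(W)$, and if $X=\co\Psi(W)$ it holds because they are extreme points of $X$.

Any point of $X$ with second coordinate below $x^+_2$ and first coordinate below $x^+_1$ is strictly dominated by $x^+$. It follows that the corner of $\mathcal R(W)$ is $x^+$ if $P$ is the efficient frontier, and $x^-$ if $P$ is the weakly efficient frontier. In both cases $z(\mathcal R(W))\in B_+(W)$. Since $\rho(W,\mathcal R(W))\le\eta$, the corners of $W$ and $\mathcal R(W)$ are within $\eta$ of each other. This proves (P1).

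Next let $v\in X$. A maximizer of $x_1+x_2$ over the compact set $\{x\in X:x\ge v\}$ is Pareto efficient in $X$, so it belongs to $\mathcal R(W)$. Some $w'\in W$ is within $\eta$ of it, and thus $w'\ge v-(\eta,\eta)$. The payoffs $(1-\delta)u(a)+\delta w$ in (P2) and $(1-\delta)e+\delta w$ in (P3) belong to $X$. This proves both properties. \qed

\subsection{Proof of Proposition \ref{prop:test}}\label{app:test}

We first derive an approximate version of the test system. Put $K=1+\lambda$.

\begin{lem}\label{lem:approx}
Let $b$ be a lure, and let $W$ be $\kappa$-settled with corner $z$. Then $z$ is within $\kappa$ of $F$, and there is a mixed profile $\alpha$ such that
\begin{equation}\label{common}
c_1(\alpha)\le z_1+\kappa,\qquad u_2(\alpha)\ge z_2-\kappa,\qquad z_2\ge e_2-\kappa\quad(e\in N).
\end{equation}
Moreover, at least one of the following holds:
\begin{enumerate}
\item[(A)] $\varphi(u(\alpha))\ge\varphi(z)-g-K\kappa$, and $\varphi(z)\ge\varphi(e)-\varepsilon g-K\kappa$ for all $e\in N$;
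\item[(B)] some $w^*\in F$ satisfies $w^*_1\ge z_1$, $w^*_2\le z_2$ and $\varphi(w^*)\ge\varphi(u(b))-K\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P1), there are $\alpha$ and $w\in\co W$ satisfying (\ref{IC}) such that
\[
v=(1-\delta)u(\alpha)+\delta w
\]
is within $\kappa(1-\delta)$ of $z$. As $v\in F$, the point $z$ is within $\kappa$ of $F$. Using (\ref{IC}), $\delta\varepsilon=1-\delta$ and $w_2\le z_2$, we get
\begin{align*}
z_1+\kappa(1-\delta)&\ge v_1\ge(1-\delta)c_1(\alpha)+\delta z_1,\\
z_2-\kappa(1-\delta)&\le v_2\le(1-\delta)u_2(\alpha)+\delta z_2.
\end{align*}
These give the first two inequalities in (\ref{common}). Applying (P3) to a point of $W$ with second coordinate $z_2$ gives
\[
z_2\ge(1-\delta)e_2+\delta z_2-\kappa(1-\delta),
\]
which is the third.

Let $w^*$ maximize $\varphi$ on $W$, and put $h=\varphi(w^*)$. By the definition of the corner, $w^*_1\ge z_1$ and $w^*_2\le z_2$. Applying (P3) to $w^*$ gives $h\ge(1-\delta)\varphi(e)+\delta h-K\kappa(1-\delta)$, that is,
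\begin{equation}\label{hbound}
h\ge\varphi(e)-K\kappa\qquad(e\in N).
\end{equation}
There are two cases.

\emph{Case 1: $h>\varphi(z)+\varepsilon g$.} Since $w^*_2\le z_2$, we have $w^*_1>z_1+\varepsilon g$. Also $d_2(b)=0$. Hence (P2) applies to $b$ and $w^*$, and it gives
\[
h\ge(1-\delta)\varphi(u(b))+\delta h-K\kappa(1-\delta).
\]
This is (B).

\emph{Case 2: $h\le\varphi(z)+\varepsilon g$.} The second part of (A) follows from (\ref{hbound}). Since $w\in\co W$, we have $\varphi(w)\le h$. Therefore
\[
\varphi(z)-K\kappa(1-\delta)\le\varphi(v)\le(1-\delta)\varphi(u(\alpha))+\delta\varphi(z)+(1-\delta)g.
\]
Subtracting $\delta\varphi(z)$ and dividing by $1-\delta$ gives the first part of (A).
\end{proof}

We now prove the proposition. Suppose that its conclusion fails. Then there are numbers $\kappa_k\to0$, discount factors with $\varepsilon_k\le\bar\varepsilon$, payoff functions $u^k\to u$, and sets $W_k$ that are $\kappa_k$-settled for $u^k$. For the first assertion of the proposition, $u^k=u$.

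The definition of a lure involves finitely many strict inequalities. So for large $k$ the profile $b$ is a lure of $u^k$ with the same weight, and its temptation converges to $g$. Each $e\in E$ is a limit of equilibrium payoffs $e^k$ of $u^k$ to which (P3) applies. This is trivial for the first assertion. For the second, it holds because strict equilibria are pure and survive small perturbations.

Apply Lemma \ref{lem:approx} to obtain $\alpha^k$ and $z^k$. Pass to a subsequence along which $\alpha^k\to\alpha$, $z^k\to z$, and the same alternative holds for all $k$. Then $z\in F$, which gives (\ref{T2}). Taking limits in (\ref{common}) gives (\ref{T1}) and the first part of (\ref{T4}).

If (A) holds along the subsequence, its limit gives (\ref{T3}) and the second part of (\ref{T4}). Then $(\alpha,z)$ solves the test system, contrary to our assumption.

If (B) holds, a further subsequence gives $w^*\in F$ with $w^*_1\ge z_1$, $w^*_2\le z_2$ and $\varphi(w^*)\ge\varphi(u(b))$. The only maximizer of $\varphi$ on $F$ is $u(b)$, so $w^*=u(b)$. By (\ref{T1}),
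\[
u_2(\alpha)\ge u_2(b)\qquad\text{and}\qquad c_1(\alpha)\le u_1(b).
\]
The first inequality forces $\alpha=b$. The second then says that $g\le0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Take $b=(T,T)$ and $\lambda=1/10$. The value of $\varphi\circ u$ is $5.5$ at $b$ and at most $5$ at every other pure profile. Also, $b$ uniquely maximizes $u_2$, and $g=1$. Thus $b$ is a lure. Let $E=\{(4,1),(1,4)\}$, the payoffs of the two strict equilibria, and let $\bar\varepsilon=1$. Note that $\varepsilon\le1$ when $\delta\ge1/2$. By Proposition \ref{prop:test} and Lemma \ref{lem:settled}, it suffices to show that the test system has no solution.

Suppose that $(\alpha,z)$ is a solution. Write $x=\alpha_1(T)$ and $y=\alpha_2(T)$. By (\ref{T4}),
\begin{equation}\label{zlow}
z_2\ge4\qquad\text{and}\qquad\varphi(z)\ge4.1-1=3.1.
\end{equation}

\emph{Step 1: $y\le0.85$.} By (\ref{T2}) and (\ref{zlow}), $z_1\le5.5-0.4=5.1$. Row $L$ pays player 1 at least $6y$. Hence $6y\le c_1(\alpha)\le5.1$.

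\emph{Step 2: $x<1/2$.} Row $T$ pays player 1 exactly $5y-10(1-y)$. This falls short of $c_1(\alpha)$ by at least $10-9y\ge2.35$, so $d_1(\alpha)\ge2.35x$. On the other hand, (\ref{tempt}) gives $d_1(\alpha)\le1+(5-4)/10=1.1$.

\emph{Step 3: $\alpha=(R,R)$.} By Step 2, column $T$ pays player 2 the amount $15x-10<0$. Column $L$ pays her at most $1$. Column $R$ pays her at most $4$, with equality only if player 1 plays $R$ with probability one. By (\ref{T1}) and (\ref{zlow}), $u_2(\alpha)\ge4$. This forces $\alpha=(R,R)$.

Thus $\varphi(u(\alpha))=1.4$. But (\ref{T3}) and (\ref{zlow}) require $\varphi(u(\alpha))\ge2.1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:general}}\label{app:general}

\paragraph{Part 1}
Let $b=(T,T)$ and $\lambda=g/M$. The value of $\varphi\circ u$ is $2+2\lambda$ at $b$. It is $2$ at the other profiles in column $T$, and at most $1+\lambda$ elsewhere. Also, $b$ uniquely maximizes $u_2$, and $d_1(b)=g$. So $b$ is a lure. Let $E$ consist of a best equilibrium payoff for player 1 and a best equilibrium payoff for player 2. Let $\bar\varepsilon=1/\gamma$, so that $\varepsilon\le\bar\varepsilon$.

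If an IRP set exists, Lemma \ref{lem:settled} and Proposition \ref{prop:test} give a solution $(\alpha,z)$ of the test system. Write $x=\alpha_1(T)$ and $y=\alpha_2(T)$. We use $M\ge24$, $2\lambda\le g/2$ and $g\le\gamma/8$.

\emph{Step 1: player 1 rarely plays $T$.} By (\ref{T4}), $z_2\ge\bar e_2\ge0$. Hence (\ref{T2}) gives $z_1\le2+2\lambda$. Every row of $H$ pays player 1 at least $y(2+g)$, so (\ref{T1}) gives $y(2+g)\le2+2\lambda$. Therefore
\[
1-y\ \ge\ \frac{g-2\lambda}{2+g}\ \ge\ \frac g6 .
\]
Row $T$ pays $2y-M(1-y)$, which falls short of $c_1(\alpha)$ by at least $M(1-y)\ge Mg/6$. By (\ref{tempt}),
\begin{equation}\label{d2g}
d_1(\alpha)\le g+2\lambda\le2g.
\end{equation}
It follows that $x\le12/M\le1/2$.

\emph{Step 2: player 2 rarely plays $T$.} Column $T$ pays her $2x-M(1-x)\le1-M/2$, and every other column pays at most $1$. Thus
\[
0\le z_2\le u_2(\alpha)\le1-yM/2,
\]
and $y\le2/M=\gamma/12$.

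\emph{Step 3: the conditional profile.} Let $\beta_i$ be $\alpha_i$ conditioned on the actions of $H$. Against $\alpha_2$, a row $a_1$ of $H$ pays $y(2+g)+(1-y)u_1(a_1,\beta_2)$. Hence, with $d_1(\beta)$ computed in $H$,
\[
d_1(\alpha)\ge(1-x)(1-y)\,d_1(\beta)\ge d_1(\beta)/4 .
\]
By (\ref{d2g}), $d_1(\beta)\le8g\le\gamma$.

Payoffs in $H$ are nonnegative, payoffs at $(T,a_2)$ are nonpositive, and payoffs in column $T$ are at most $3$. Therefore
\[
u_i(\alpha)\le u_i(\beta)+3y\le u_i(\beta)+\gamma/4\qquad(i=1,2).
\]
By (\ref{T1}) and (\ref{T4}), $u_2(\alpha)\ge\bar e_2$. By (\ref{T3}) and (\ref{T4}),
\[
u_1(\alpha)\ \ge\ \varphi(z)-g-2\lambda\ \ge\ \bar e_1-g/\gamma-2g\ \ge\ \bar e_1-3\gamma/8 .
\]
Combining these bounds gives $u(\beta)\ge\bar e-(\gamma,\gamma)$.

\paragraph{Part 2}
For $W=\{e\}$, condition (\ref{IC}) holds only if $\alpha$ is a Nash equilibrium. So $\Phi(W)$ contains $e$, and each of its points has the form $(1-\delta)e'+\delta e$ with $e'\in\co N$. Every such point other than $e$ is strictly worse than $e$ for both players. Hence $\mathcal R(W)=\{e\}$ for either frontier. \qed

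\subsection{Proof of Corollary \ref{cor:hard}}\label{app:hard}

We use the following result of \citet[Theorem 1]{CS08}. From a CNF formula with $n\ge4$ variables, one can construct in polynomial time a two-player game $G$ with rational payoffs in $[0,n]$ whose Nash equilibria are as follows. There is one equilibrium in which both players receive $\theta$, a positive parameter that we take to be at most $1/2$. For each satisfying assignment, there is an equilibrium in which both receive $n-1$. There are no others.

Divide the payoffs of $G$ by $2n$, so that they lie in $[0,1/2]$. Give each player a new action $S$. Let $(S,S)$ pay $(1/8,1)$, and let both players receive $0$ when exactly one of them plays $S$. Call this game $H$. Its equilibria include $(S,S)$ and those of $G$. Fix a positive rational $\gamma\le\min\{\delta,1/10\}$. We claim that $H^\gamma$ has an IRP set if and only if the formula is unsatisfiable.

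Suppose that the formula is unsatisfiable, and consider an equilibrium of $H$ other than $(S,S)$. Since $S$ is the unique best reply to $S$, both players put positive weight on the actions of $G$. Their conditional strategies on these actions form an equilibrium of $G$. Each player's payoff is therefore at most $\theta/(2n)\le1/16$. By part 2 of Theorem \ref{thm:general}, $\{(1/8,1)\}$ is an IRP set.

Suppose that the formula is satisfiable. Then $\bar e_1\ge(n-1)/(2n)\ge3/8$ and $\bar e_2=1$. A profile $\beta$ with $u_2(\beta)\ge1-\gamma$ puts probability at least $1-2\gamma$ on $(S,S)$. Hence
\[
u_1(\beta)\le1/8+\gamma<3/8-\gamma.
\]
By part 1 of Theorem \ref{thm:general}, no IRP set exists. \qed

\subsection{Proof of Corollary \ref{cor:stable}}\label{app:stable}

Let $\Sigma$ be a stationary stable standard. It is nonempty, since otherwise every equilibrium would meet the condition for membership. Every continuation of a member is a member. Let $W\subseteq F$ be the closure of the set of payoffs of members. We show that $W$ is $0$-settled, with $N$ the set of pure equilibrium payoffs. This contradicts Proposition \ref{prop:test} as applied in Appendix \ref{app:main}.

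No point of $W$ strictly dominates another, because strict dominance is an open relation. Choose $p,q\in W$ with $p_1$ minimal and $q_2$ maximal. If $q_1=p_1$, then $q$ is the corner. Otherwise $q_1>p_1$, so $p_2\ge q_2$ and $p$ is the corner. Thus $z(W)\in W$. The first-period incentive constraints show that the payoff of each member lies in $B_+(W)$, which is closed. This proves (P1).

Let $a$ and $w$ be as in (P2). Choose a member $\sigma$ whose payoff $\tilde w$ is close to $w$. For each $i$ with $d_i(a)>0$, choose a member $\sigma^i$ that gives player $i$ a payoff close to $m_i(W)$. Consider the strategy profile that starts with $a$, continues with $\sigma^i$ after a unilateral deviation by such a player $i$, and continues with $\sigma$ otherwise. The relevant inequalities in (\ref{IC}) are strict, so this profile is a subgame-perfect equilibrium when the approximations are close enough.

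All its proper continuations are members. So either it is a member, or its initial payoff is dominated by the payoff of a member. In both cases some point of $W$ is at least $(1-\delta)u(a)+\delta\tilde w$. Letting $\tilde w\to w$ and using compactness of $W$ gives (P2). Property (P3) is the special case in which $a$ is a Nash equilibrium. \qed

\end{document}
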